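# A simpler structure for fully dynamic biconnectivity in $\tilde O(\log^2 n)$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holm, Nadara, Rotenberg and Sokołowski showed that the cutvertices of a fully dynamic graph can be maintained deterministically in $O(\log^2 n\log^2\log n)$ amortized time per update. We give a short proof of their theorem. Their construction combines top trees, a transient expose operation, matrices of counters, and a biased heavy-path decomposition at every vertex. Ours is a single splay-based link-cut tree, in which every vertex keeps its incident edges in a heap-ordered tree. The only data structure result that we use without proof is the Sleator–Tarjan bound on the number of rotations. The worst-case query time improves slightly to $O(\log n\log\log n)$, and the space to $O(m+n\log\log n)$.

## 1 Introduction

Two vertices of a graph are *biconnected* if two internally disjoint paths join them. By Menger's theorem, two connected vertices fail to be biconnected exactly when a third vertex separates them or a bridge joins them. We want to decide this, and to locate the separating vertices, while edges are inserted and deleted.

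**Theorem 1.** *In the word RAM with words of $\Omega(\log n)$ bits, there is a deterministic data structure that maintains an initially edgeless graph on $n$ vertices under the following operations:*

- *Insert$(v,w)$ and Delete$(e)$ add and remove an edge.*
- *AreBiconnected$(v,w)$ decides whether $v$ and $w$ are biconnected.*
- *NextCutVertex$(v,w)$, for connected $v$ and $w$, returns the vertex closest to $v$ that separates them, or $w$ if there is none.*

*Updates take $O(\log^2 n\log^2\log n)$ amortized time, and queries take $O(\log n\log\log n)$ worst-case time. With $m$ edges present, the space is $O(m+n\log\log n)$.*

This is the main theorem of Holm, Nadara, Rotenberg and Sokołowski [HNRS25], who state it with query time $O(\log n\log^2\log n)$ and space $O(m+n\log^2\log n)$. Our contribution is the simpler proof.

**History of the problem.** Henzinger [Hen95] obtained update time $O(m^{2/3})$, and Henzinger and King [HK95] reached polylogarithmic time with randomization. The first deterministic polylogarithmic bound, $O(\log^5 n)$, is due to Holm, de Lichtenberg and Thorup [HLT01]. Thorup's approximate counters [Tho00] lower it to $O(\log^4 n\log\log n)$; see [HNRS25] for the corrected count of logarithms. Holm, Rotenberg and Thorup [HRT18] achieved $O(\log^2 n\log^2\log n)$ for 2-edge connectivity, and [HNRS25] matched this for biconnectivity. That result has since been used as a black box [DPRSW26], and we know of no other proof of it. Polylogarithmic worst-case update time is now known for 2-edge connectivity with randomization, and is open for biconnectivity [MPY26].

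### 1.1 Technical Overview

**From the graph to a forest (Section 3).** We follow the strategy of [HLT01]. We keep a spanning forest and give each non-tree edge a level. After a deletion we scan the affected tree path from both ends, and pay for each inspected edge by raising its level. As in [HNRS25], the deleted edge descends one level at a time. We record biconnectivity on *ports*, the two ends of every tree or non-tree edge. Exchanging a tree edge for a non-tree edge then changes nothing at any vertex. Each scan needs only one kind of search, followed by one uncovering operation.

**From the forest to link-cut trees (Section 4).** For every level, a path must know how much of the forest is reachable from each of its ends. To maintain this under lazy uncovering, [HRT18, HNRS25] store a matrix of counters. We observe that vectors suffice. A stretch of path is uncovered at level $i$ only when nothing hangs from it at level exactly $i$, a condition akin to the uniformity of [HNRS25]. The new entry $i$ is therefore a copy of entry $i+1$. Worst-case queries come from accessing the deepest node whenever the structure becomes too tall.

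**The neighborhood of a vertex (Section 5).** As in [HNRS25], each vertex has two selected edges. There, changing the selection is expensive, which is the reason for transient exposes. Here, the new edge climbs to the top of a heap-ordered tree, and the cost of climbing telescopes over an access. Every operation can thus afford an ordinary expose.

Section 6 packs the vectors into words by the method of [Tho00].

## 2 Preliminaries

Graphs are simple, and $n$ exceeds a suitable constant. Put $N_i=2n(2/3)^i$ and $L=\lfloor\log_{3/2}n\rfloor$, so that $N_L\ge 2>N_{L+1}$.

**Ports.** Let $F$ be a forest on $n$ vertices. Each vertex owns at most $n+1$ *ports*. An edge $vw$ of $F$ consists of a port of $v$ and a port of $w$, which are *glued* to each other. All other ports are *free*. Each vertex has two permanent free ports, its *spares*.

A port $s$ is *behind* a port $h$ if $s=h$, or if $h$ is glued and $s$ lies on the far side of its edge. It is behind a set of ports if it is behind one of them. For ports $a,b$ of the same tree, the *path* $a\ldots b$ is the shortest sequence of ports from $a$ to $b$ in which consecutive ports are glued or belong to the same vertex. A consecutive pair of the second kind is a *turn*.

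**Cover levels.** For $0\le i\le L+1$, the ports of each vertex are partitioned into *$i$-classes*. The $(i+1)$-classes refine the $i$-classes, and the $(L+1)$-classes are singletons. The *cover level* $c(g,h)$ of two ports of a vertex is the largest $i$ such that they share an $i$-class, or $-1$ if there is none. For a turn we call this its level.

The *$i$-blocks* are the classes of the equivalence relation on all ports that is generated by the $i$-classes and by gluing. Since $F$ is acyclic, two ports share an $i$-block exactly when every turn on the path between them has level at least $i$. The *size* of a set of ports is the number of glued ports in it.

**Anchors.** Let $P=a\ldots b$ join two distinct free ports. At each of its vertices, $P$ makes one turn $(p,q)$, with $p$ coming first. Any other port $s$ of the tree is behind a unique port $h\notin\{p,q\}$ of some vertex $x$ of $P$. We say that $s$ *hangs at $x$ via $h$*. Its *anchor* is $p$ if $c(h,p)>c(p,q)$, and $q$ otherwise. In both cases the anchor maximizes $c(h,\cdot)$ over $\{p,q\}$.

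A port is *$i$-reachable* if its $i$-block meets $P$. For a hanging port, this holds exactly when the block contains its anchor.

### 2.1 The tree problem

A free port may carry a *mark* in $\{0,\dots,L\}$. Given $P$ and $i$, a *candidate* is an $i$-reachable port with mark $i$. We need the following structural operations.

- **Add** creates a free port that is alone in its $0$-class, and **Remove** deletes such a port. **Mark** sets or clears a mark.
- **Link**$(a,b)$ glues two unmarked free ports of different trees, and **Cut**$(a,b)$ unglues two ports. Neither changes any class.

The next four operations act on a path $P=a\ldots b$ between distinct free ports. In the last two, $a$ and $b$ must be unmarked.

- **Cover**$(a,b,i)$ requires all turns of $P$ to have level at least $i-1$. At each turn it unites the $i$-classes of the two ports.
- **FindSize**$(a,b,i)$ returns a number in $[\frac34\sigma,\sigma]$, where $\sigma$ is the size of the set of $i$-reachable ports.
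- **FindFirst**$(a,b,i)$ returns a candidate whose anchor is earliest on $P$, if a candidate exists.
- **Uncover**$(a,b,i)$. Let $z$ be that earliest anchor, or $z=b$ if there is no candidate. At every turn $(p,q)$ of $a\ldots z$ that has level exactly $i$, the $(i+1)$-class of $p$ is split off as an $i$-class of its own. There are two preconditions:
  - (U1) All turns of $P$ have level at least $i-1$.
  - (U2) If no candidate hangs at a vertex of $P$, then every $i$-reachable port hanging there is $(i+1)$-reachable.

Finally, there are three queries on vertices.

- **Connected**$(v,w)$ tells whether $v$ and $w$ are in the same tree.
- **FirstGap**$(v,w)$ returns the first inner vertex at which the tree path from $v$ to $w$ makes a turn of level $-1$, or $w$ if there is none.
- **IsBridge**$(v,w)$ tells whether $vw$ is an edge of $F$ whose port at $v$ is alone in its $0$-class.

Theorem 1 follows at once from the next two lemmas.

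**Lemma 2.** *Any $k$ graph updates can be carried out with $O(k\log n)$ tree operations, with constant overhead per operation and per stored edge. Each graph query takes $O(1)$ tree queries.*

**Lemma 3.** *After $O(n)$ initialization time, any $k$ tree operations take $O(k\log n\log^2\log n)$ time. Each of the three queries takes $O(\log n\log\log n)$ worst-case time. With $M$ ports, the space is $O(M+n\log\log n)$.*

## 3 Graph structure

In this section we prove Lemma 2. Let $F$ be a spanning forest of the graph $G$. Every edge of $G$ has a port at each end, and these are glued exactly when the edge is in $F$. Every non-tree edge $f$ has a *level* in $\{0,\dots,L\}$, and $P_f$ denotes the path between its two ports. Let $G_i$ consist of $F$ and the non-tree edges of level at least $i$.

The ports at $v$ of distinct edges $vx$ and $vy$ share an $i$-class if some cycle of $G_i$ contains both edges. Equivalently, both edges are in $G_i$, and $x$ and $y$ are connected in $G_i-v$. This relation is transitive. Spares are alone in their classes. The next lemma is a version of the transitive covering property of [HLT01].

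**Lemma 4.** *The $i$-classes at $v$ are generated by the turns at $v$ of the paths $P_f$, over all non-tree edges $f$ of level at least $i$.*

*Proof.* The two edges of such a turn lie on the fundamental cycle of $f$, so their ports share an $i$-class. Conversely, for a vertex $x\neq v$ in the tree of $v$, let $\tau(x)$ be the glued port of $v$ that leads towards $x$. If $f=xx'$ is an edge of $G_i-v$, then $\tau(x)$ and $\tau(x')$ are equal or form a turn of $P_f$. If $f=vx$ is an edge of $G_i$, then its port at $v$ and $\tau(x)$ are equal or form a turn of $P_f$. Apply these facts along a cycle through $v$. ∎

**Lemma 5.** *Let $K$ be an $(i+1)$-class that is not an $i$-class. Then some port of a non-tree edge of level $i$ is behind $K$ and in the $i$-block of $K$.*

*Proof.* By Lemma 4, some $P_f$ with $f$ of level exactly $i$ has a turn with just one port $h$ in $K$. One end of $P_f$ is behind $h$, and all of $P_f$ lies in one $i$-block. ∎

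Both ports of each non-tree edge are marked with its level, unless the edge is being deleted. No other port is marked. We maintain the invariant

$$\text{every $i$-block has size at most }N_i\qquad(0\le i\le L).\tag{$\dagger$}$$

**Queries and insertions.** A vertex separates $v$ from $w$ exactly when it is an inner vertex of their tree path and the turn there has level $-1$. Hence NextCutVertex is FirstGap. Distinct $v$ and $w$ are biconnected exactly when they are connected, FirstGap returns $w$, and IsBridge is false.

To insert an edge, add its ports $a$ and $b$. If they are in different trees, link them. Otherwise give the edge level $0$, mark its ports, and call Cover$(a,b,0)$. This is correct by Lemma 4, and it preserves $(\dagger)$.

**Promotions.** Let $f$ be a non-tree edge of level $i$ with ports $a,b$. To *try to promote* $f$, call FindSize$(a,b,i+1)$.

If the answer is at most $N_i/2$, raise $f$ to level $i+1$, update its marks, and call Cover$(a,b,i+1)$. This unites the $(i+1)$-blocks meeting $P_f$ into one of size at most $\frac43\cdot N_i/2=N_{i+1}$. So $(\dagger)$ is preserved. Also $i+1\le L$, because $P_f$ has at least two glued ports.

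Otherwise the attempt *fails*. The blocks that were counted all lie in the $i$-block containing $P_f$, which therefore has size greater than $N_i/2$. In neither case does any $i$-block change.

### 3.1 Reducing deletions to non-tree edges

Let $e$ be a tree edge with ports $a,b$. Call Cut$(a,b)$, and say that a non-tree edge *crosses* if its ends are now in different trees. For $j=L,\dots,0$, and for each $s\in\{a,b\}$, repeat the following.

> Find a port with mark $j$ in the $j$-block of $s$, by calling FindFirst from $s$ to a spare of the same vertex. If there is none, stop repeating. If its edge crosses, end the whole search. Otherwise try to promote that edge, and stop repeating if this fails.

If no edge crosses, then $e$ is a bridge. The search finds nothing, and we remove $a$ and $b$.

Otherwise let $i$ be the highest level of a crossing edge. For $j>i$ the edge $e$ is a bridge of $G_j$, so nothing is found at level $j$. The cut has divided the $i$-block of $e$ in two, and each part contains a port of every crossing edge of level $i$. One part has size at most $N_i/2$, so no promotion fails there. Thus the search ends with a crossing edge $f$ of level $i$.

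Unmark and link the ports of $f$, and declare $e$ a non-tree edge of level $i$. For $j\le i$ the graph $G_j$ is unchanged, and the link reunites the $j$-block that the cut divided. For $j>i$, the graph $G_j$ loses one bridge and gains another, whose block has size $2$. So all classes remain correct and $(\dagger)$ holds.

### 3.2 Deleting non-tree edges

Let $e$ be a non-tree edge with ports $a,b$, and let $P=P_e$. Unmark $a$ and $b$. We lower the level of $e$ one step at a time until it is $-1$, and then remove its ports. The step from $i$ to $i-1$ has two phases. The first is:

> While FindFirst$(a,b,i)$ returns a port, try to promote its edge, and leave the loop if this fails. Then call Uncover$(a,b,i)$.

The second phase is the same with $a$ and $b$ exchanged.

For the analysis, regard $e$ as having level $i-1$ from the start of the step. Call the resulting classes and blocks *true*, and those in the data structure *stored*. By Lemma 4, the following holds initially.

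> $(*)$ The stored and true classes agree, except that at some *pending* turns $(p,q)$ of $P$, the two distinct true $i$-classes of $p$ and $q$ are stored as one.

Let $B$ be the $i$-block containing $P$ before the step. Under $(*)$, the set of $i$-reachable ports is $B$, in both the stored and the true sense. Promotions affect only $(i+1)$-classes, so they work correctly and preserve $(*)$.

**Lemma 6.** *Assume $(*)$, and let $z$ be as in the definition of Uncover$(a,b,i)$.*

1. *Preconditions (U1) and (U2) hold.*
2. *The call repairs all pending turns of $a\ldots z$ and changes nothing else.*
3. *Every candidate with anchor $z$ lies in the true $i$-block of $z$.*

*Proof.* (1) Condition (U1) holds because $e$ has level $i-1$. For (U2), let $s$ hang at $x$ and be $i$-reachable but not $(i+1)$-reachable. Walk from $P$ to $s$ inside the true $i$-block of $s$, and let $(g,h)$ be the last turn of level exactly $i$ on the way. The $(i+1)$-class $K$ of $h$ lies in the $(i+1)$-block of $s$, so it avoids $P$. It also avoids $g$. Therefore everything behind $K$ hangs at $x$, and $K$ is not a true $i$-class. Lemma 5 gives a candidate hanging at $x$.

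(2) Let $(p,q)$ be a turn of $a\ldots z$ with stored level $i$, and let $K$ be the $(i+1)$-class of $p$. Each port behind $K$ lies on $a\ldots p$ or is anchored there. As $p$ strictly precedes $z$, none of them is a candidate. By Lemma 5, $K$ is a true $i$-class. Since $q\notin K$, the turn is pending, and splitting off $K$ repairs it. Conversely, every pending turn has stored level $i$.

(3) Let the candidate $s$ hang via $h$ at the vertex with turn $(p,q)$. It shares a stored $i$-block with $z$. Stored and true classes agree away from $P$, so it suffices to show that $h$ and $z$ share a true $i$-class. This is clear unless $(p,q)$ is pending, so assume that it is. If $z=p$, then $c(h,p)>i$. If $z=q$, then $h$ is outside the $(i+1)$-class of $p$, which by the proof of (2) is the true $i$-class of $p$. By $(*)$, the port $h$ is then in the true $i$-class of $q$. ∎

**Lemma 7.** *After the two phases, no turn is pending.*

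*Proof.* If either phase runs out of candidates, Lemma 6(2) applies to all of $P$. Otherwise both end with a failed promotion. Let $z$ and $z'$ be the anchors of the two ports at which they failed. By Lemma 6(3), the true $i$-blocks of $z$ and $z'$ each have size greater than $N_i/2$. Both lie in $B$, whose size is at most $N_i$, so they coincide. Hence no turn between $z$ and $z'$ is pending. Every other turn lies on $a\ldots z$ or on $b\ldots z'$, and has been repaired. ∎

### 3.3 Summary

An update uses $O(L)$ tree operations, plus $O(1)$ for each successful promotion. Each inserted edge is promoted at most $L$ times, since its level drops only while it is being deleted. This proves Lemma 2.

## 4 Tree structure

We now prove Lemma 3. Counts are treated as exact until Section 6.

### 4.1 Representation

**Solid paths.** Each tree of $F$ is rooted at a free port. Each vertex $v$ has two *selected* ports. The first, $p_v$, is the one that has the root behind it. The second, $q_v$, may be any other port.

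An edge of $F$ is *solid* if both its ports are selected. Solid edges divide the vertices into *solid paths*, and each solid path is stored from top to bottom in a splay tree. The *root path* runs from the root to another free port. Every other solid path is *attached* to the unselected port that is glued to its first port.

**Port trees.** The classes at $v$ are represented by a *port tree*. Its nodes are the ports of $v$ and some *dummies*, and its edges, called *arcs*, have labels in $\{-1,\dots,L\}$. One arc joins $p_v$ to $q_v$ and has label $\lambda_v$. The others form two trees, rooted at $p_v$ and $q_v$. Dummies count as unselected, and the *label* of an unselected node is that of the arc to its parent. We maintain three invariants.

- (T1) $c(g,h)$ is the smallest label on the path from $g$ to $h$ in the port tree.
- (T2) The label of an unselected node is at most the labels of its children.
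- (T3) A dummy has exactly two children, and both have the same label as the dummy.

The children of a port are kept at the leaves of a binary trie of depth $O(\log\log n)$, sorted by label. Section 5 describes these tries.

**The virtual tree.** All of this forms one *virtual tree* for each tree of $F$. Its nodes are the vertices and the unselected nodes. The children of a vertex $v$ are its children in the splay tree together with the children of $p_v$ and $q_v$. An unselected node has its children in the port tree and, if a solid path is attached to it, the splay root of that path. Moving from a node to its parent takes $O(\log\log n)$ time.

### 4.2 Summaries and lazy updates

A *vector* has an entry for each $j\in\{0,\dots,L+1\}$, consisting of a count and a bit. Vectors are added by adding counts and taking the OR of bits. We write $X|_\lambda$ for $X$ with all entries $j>\lambda$ set to zero. For a port $h$, entry $j$ of $\mathrm{own}(h)$ has count $1$ if $h$ is glued and $0$ otherwise, and its bit tells whether $h$ has mark $j$. For a dummy, $\mathrm{own}$ is zero.

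For a node $h$ of a port tree, let $D(h)$ consist of the ports in its subtree and all ports behind the unselected ones among them. Let $\mathrm{sum}(h)_j$ be the sum of $\mathrm{own}(s)_j$ over those $s\in D(h)$ that are joined to $h$ by glued pairs and arcs of label at least $j$.

A splay subtree $S$ represents a stretch of a solid path. It stores the following:

- $\min(S)$, the least level of its turns;
- $\mathrm{all}(S)$, the sum of $\mathrm{sum}(h)$ over its selected ports $h$;
- $\mathrm{first}(S)$, whose entry $j$ is the sum of $\mathrm{sum}(h)_j$ over the selected ports $h$ that are reached from its first port without passing a turn of level below $j$;
- $\mathrm{last}(S)$, defined in the same way from its last port.

The empty subtree has minimum $\infty$ and zero vectors. If $S$ has root $v$, left subtree $S_1$ and right subtree $S_2$, then

$$
\begin{aligned}
\mathrm{all}(S)&=\mathrm{all}(S_1)+\mathrm{sum}(p_v)+\mathrm{sum}(q_v)+\mathrm{all}(S_2),\\
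\mathrm{first}(S)&=\mathrm{first}(S_1)+\Big(\mathrm{sum}(p_v)+\big(\mathrm{sum}(q_v)+\mathrm{first}(S_2)\big)\big|_{\lambda_v}\Big)\Big|_{\min(S_1)},
\end{aligned}
$$

and $\mathrm{last}(S)$ is symmetric. If $S_h$ is the possibly empty solid path attached to $h$, then

$$\mathrm{sum}(h)=\mathrm{own}(h)+\mathrm{first}(S_h)+\sum_{g\text{ child of }h}\mathrm{sum}(g)\big|_{\mathrm{label}(g)}.$$

Trie nodes store the partial sums of the last term. Every node also records the number of ports and the height of the virtual tree below it. We call all these data *summaries*. Each summary is computed from those directly below it with $O(1)$ vector operations.

Path updates are lazy. A reversal flag exchanges left and right, $p_v$ and $q_v$, and $\mathrm{first}$ and $\mathrm{last}$. As in [HRT18, HNRS25], changes of level are encoded by two integers. The *tag* $(t,u)$, where $-1\le u\le t\le L$, means "set every $\lambda_v\le t$ to $u$".

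Call a vertex *$j$-quiet* if, for both its selected ports $h$, the entry $\mathrm{sum}(h)_j$ has bit $0$ and the same count as $\mathrm{sum}(h)_{j+1}$. The tag $(t,u)$ is *admissible* for $S$ if every vertex of $S$ is $j$-quiet for all $u<j\le t$.

**Lemma 8.** *An admissible tag can be applied lazily to $S$ with $O(1)$ vector operations, leaving at most one tag, again admissible, waiting at its root.*

*Proof.* If $\min(S)>t$, do nothing. Otherwise update $\lambda_v$ at the root $v$ of $S$ and set $\min(S)=u$. The vector $\mathrm{all}(S)$ does not change. Entry $j$ of $\mathrm{first}(S)$ changes as follows, and $\mathrm{last}(S)$ is symmetric.

- If $j\le u$, no turn has level below $j$, so the entry becomes $\mathrm{all}(S)_j$.
- If $j>t$, the same turns as before have level below $j$, so the entry stays.
- If $u<j\le t$, the turns now below $j$ are those that were below $t+1$. By quietness, the entry gets the count of $\mathrm{first}(S)_{t+1}$ and bit $0$.

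Suppose that a tag $(t',u')$ was already waiting to be pushed to the subtrees of $v$. Then the old minimum was $u'$, so $u'\le t$, and the two tags compose to $(\max(t,t'),u)$. This tag is admissible, since $(u,\max(t,t')]\subseteq(u,t]\cup(u',t']$. ∎

Before changing anything at or below a vertex, we push down all flags and tags at and above it. Waiting tags therefore stay admissible.

### 4.3 Exposing a path

Two operations rearrange the port tree of a vertex $v$ without changing any cover level.

- **Shift**$(g,h)$, where $\{g,h\}=\{p_v,q_v\}$, moves all children of $g$ with label at most $\lambda_v$ into the tree of $h$.
- **Select**$(r)$ makes a port $r\neq p_v$ the new $q_v$. If asked, it discards the old $q_v$, provided that this port is free and alone in its $0$-class.

Let $r$ be a free port other than the root. The procedure Access$(r)$ makes the root path end at $r$. Let $r_1=r$, and let $v_t$ denote the vertex of $r_t$. If $v_t$ is not on the root path, let $r_{t+1}$ be the port to which its solid path is attached. This sequence ends with a vertex $v_d$ on the root path. Push down flags and tags along the virtual path to $v_1$, and run the usual three passes.

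1. Splay each $v_t$ in its own splay tree.
2. In rounds $t=1,\dots,d$, call Select$(r_t)$. The right subtree of $v_t$ becomes attached to the old $q_{v_t}$. It is replaced by the splay tree of $v_{t-1}$, or by the empty tree if $t=1$.
3. Splay $v_1$.

We recompute the summary of every node that we visit, from the bottom up. Every ancestor of a changed node is visited later in the access, so all summaries end up correct.

A *primitive* is an access or one of the following actions on a root path: splaying a vertex, reversing the path, shifting, adding a port, and linking or cutting at the root of its splay tree. If we ignore the port trees, this is the standard link-cut tree.

**Theorem 9** (Sleator and Tarjan [ST85, Section 6]). *In splay-based link-cut trees on $n$ initially isolated vertices, any $k$ such accesses, splays, reversals, links and cuts perform $O(k\log n)$ rotations in total.*

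Select works by elementary moves called *hops*. In Section 5 we prove the following.

**Lemma 10.** *Shift, Select and the addition of a port can be implemented so that (T1)–(T3) are preserved and:*

1. *Select$(r)$ makes at least one hop for each unselected proper ancestor of $r$ in its port tree;*
2. *any $k$ primitives make $O(k\log n)$ hops;*
3. *each call and each hop visits $O(\log\log n)$ nodes, amortized.*

A *step* is a rotation, a hop, or a round of the second pass. The third pass makes $d-1$ rotations, which bounds the number of rounds. So there is a constant $\gamma$ such that

$$\text{any $k$ primitives take at most }\gamma k\log n\text{ steps.}\tag{1}$$

For each $t$, the virtual path from $r$ to the root has one more vertex than the first pass has rotations. It also has at most one more unselected node than Select$(r_t)$ has hops. Hence

$$\text{accessing a port at virtual depth $\delta$ takes at least $\delta/2$ steps.}\tag{2}$$

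In particular, the steps of an access pay for walking along that path.

These two facts let us bound the height. (Amortized height reduction is a known device; see for example [KMNPS23, DGS25].) Put $H=10\gamma\log n$. For distinct free ports $a,b$ of one tree, **Expose**$(a,b)$ does the following.

> Unless $a$ is the root, access $a$ and reverse the root path. Access $b$. If the height of the virtual tree now exceeds $H$, access a deepest node and start again.

A deepest node is found by following the recorded heights. It is a free unselected port. Indeed, dummies and unselected glued ports have children, and a childless vertex has only its two spares and so is alone in its tree.

**Lemma 11.** *Expose$(a,b)$ terminates with root path $a\ldots b$ and height at most $H$. Restarts increase the total number of primitives by at most a factor of $5$.*

*Proof.* Suppose that at some moment there have been $k'$ restarts, and $k$ primitives outside restarts. A restart uses at most four primitives, and takes at least $H/2$ steps by (2). By (1), we have $5\gamma k'\log n\le\gamma(k+4k')\log n$. Thus $k'\le k$. ∎

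### 4.4 Updates and searches

Each operation below ends with an Expose between two spares in each affected tree. So all heights are at most $H$ between operations.

**Structural operations.** For Add, expose the two spares of the vertex, and make the new port a child of $p_v$ with label $-1$. To mark or remove a port $a$, expose the path from a spare of its vertex to $a$. Then change the mark, or access the other spare and discard $a$.

For Link$(a,b)$, expose the path from a spare of $a$'s vertex to $a$, and the path from $b$ to a spare of $b$'s vertex. Make the second vertex the right child of the first. For Cut, expose the path between spares of the two ends of the edge, and separate its two vertices.

**Cover and FindSize.** Call Expose$(a,b)$, and let $S$ be the splay tree of $P=a\ldots b$. For Cover, apply the tag $(i,i)$ to $S$. It is trivially admissible. By (T1), raising $\lambda_v$ from $i-1$ to $i$ unites the $i$-classes of $p_v$ and $q_v$ and does nothing else.

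The sets $D(h)$ with $h\in P$ partition the ports of the tree. By (T1), a port of $D(h)$ is $j$-reachable exactly when it is joined to $h$ at level $j$, that is, when it contributes to $\mathrm{sum}(h)_j$. So FindSize returns the count of $\mathrm{all}(S)_i$.

**FindFirst and Uncover.** Call Expose$(a,b)$. The bit of $\mathrm{all}(S)_i$ tells whether a candidate exists. If one does, follow these bits down $S$ to the first vertex $x$ at which a candidate hangs. Splay $x$ and call Shift$(p_x,q_x)$.

By (T1) and (T2), the ports below $p_x$ in the port tree are now exactly those $h$ with $c(h,p_x)>\lambda_x$. Thus the hanging ports in $D(p_x)$ have anchor $p_x$, and those in $D(q_x)$ have anchor $q_x$. The earliest anchor is therefore $z=p_x$ if the bit of $\mathrm{sum}(p_x)_i$ is set, and $z=q_x$ otherwise.

For FindFirst, note that the equations of Section 4.2 express each set bit as an OR of bits stored directly below it. Follow set bits down from $\mathrm{sum}(z)_i$, pushing flags and tags, until a port with mark $i$ is reached. Access this port, which pays for the descent by (2), and return it.

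For Uncover, apply the tag $(i,i-1)$ to the left subtree of $x$, or to all of $S$ if there is no candidate. No candidate hangs at these vertices, so they are $i$-quiet by (U2), and the tag is admissible. If $z=q_x$ and $\lambda_x=i$, also set $\lambda_x=i-1$.

By (U1), we have changed exactly the labels $\lambda_v=i$ on $a\ldots z$. Each change splits off, as an $i$-class, the ports of the tree of $p_v$ that are joined to $p_v$ by labels at least $i$. These ports form the $(i+1)$-class of $p_v$. At $x$ this is due to the shift, and at the other vertices it follows from (U2).

### 4.5 Queries

Queries do not change the shape of any tree. Climb from $v$ and from $w$ to their virtual roots, and push flags and tags down along both climbs. The vertices are connected exactly when the roots agree.

The tree path from $v$ to $w$ ascends through the solid paths met only by the first climb. It then runs along the first solid path that both climbs meet, and descends through those met only by the second. In each solid path it occupies an interval whose ends are the top of that path or vertices where a climb enters it. It therefore splits, in order, into $O(H)$ pieces. Each piece is a vertex on a climb or a splay subtree whose parent is on a climb.

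For a subtree $S$, the least level is $\min(S)$. At a single inner vertex, each port of the turn is selected or lies on a climb, so by (T1) its level is read off the climbed arcs and $\lambda$. FirstGap takes the first piece that contains level $-1$. If this is a subtree, it descends to the first such turn using the stored minima.

For IsBridge, the same decomposition tells whether the path is a single edge, and gives its port $h$ at $v$. By (T1) and (T3), this port is alone in its $0$-class exactly when all arcs at $h$ have label $-1$. We check the largest label in its trie and its one remaining arc.

Each query uses $O(H)$ vector operations and $O(H\log\log n)$ other time.

### 4.6 Proof of Lemma 3

Each operation makes $O(1)$ primitives outside restarts. By Lemma 11 and (1), any $k$ operations take $O(k\log n)$ steps. By Lemmas 8 and 10, a step costs $O(\log\log n)$ vector operations, amortized. Lemma 12 below performs each vector operation in $O(\log\log n)$ time. It also supplies the accuracy of FindSize and the bounds on space and initialization. ∎

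## 5 Neighborhood structure

In this section we prove Lemma 10. The *weight* of an unselected node $h$ is $\omega(h)=|D(h)|$. Its *key* is the pair $(\mathrm{label}(h),\lfloor\log_2\omega(h)\rfloor)$, written with $O(\log\log n)$ bits and the label first.

**Sets of children.** The children of a port have distinct keys and are stored in a binary trie on these keys. If we insert a child whose key is taken, we remove the occupant, put both under a new dummy with the same label, and insert the dummy instead. The two children of a dummy thus have the same key, so each has less than $2/3$ of its weight. This is carrying as in a binomial heap, which [HNRS25] also uses for its biased sets.

The operation Move$(g,h,j)$ transfers all children of $g$ with label at most $j$ to $h$. It splits the trie of $g$ along one root-to-leaf path and merges one part into the trie of $h$, as in the mergeable dictionary of Karczmarz [Kar16]. The merge descends only where both tries have a node, and discards one of the two. If two leaves collide, one child is set aside and inserted afterwards.

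A split, a deletion or a single insertion attempt visits and creates $O(\log\log n)$ trie nodes. A merge is paid for by the nodes it discards. So each operation visits $O(\log\log n)$ nodes amortized, plus $O(\log\log n)$ for each dummy it creates. To keep the space linear, we do not store trie nodes with only one child. They are recreated when an operation passes through them.

**Shift and Select.** Shift$(g,h)$ is Move$(g,h,\lambda_v)$. Select$(r)$ does nothing if $r=q_v$, and otherwise proceeds as follows.

1. Call Shift$(q_v,p_v)$, and insert $q_v$ as a child of $p_v$ with label $\lambda_v$.
2. While the parent $g$ of $r$ is not $p_v$, make a *hop*. Let $j$ be the label of $r$, and detach $r$ from $g$.
   - If $g$ is a port, call Move$(g,r,j)$ and insert $g$ as a child of $r$ with label $j$.
   - If $g$ is a dummy, insert its other child as a child of $r$ and discard $g$.

   In both cases $r$ takes over the position, label and weight that $g$ had.
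3. Remove $r$ from the trie of $p_v$. Let $q_v=r$, and let $\lambda_v$ be the label that $r$ had.

If the old $q_v$ is alone in its $0$-class, then all its children have label $-1$. It is childless after the shift, so it can be discarded instead of inserted.

**Correctness.** Suppose that an arc $gh$ has label $j$, and another arc at $g$ has label at most $j$. Sliding the end of the second arc from $g$ to $h$ changes no path minimum. A shift is a set of such slides along $p_vq_v$. A hop is a set of slides along $gr$, where the arc from $g$ to its parent qualifies by (T2). Grouping two children of equal label under a dummy also preserves path minima. This gives (T1).

A port that receives label $j$ in step 1, or as $g$ in a hop, has just lost all children with label at most $j$. In a hop, $r$ receives the old label of $g$, which by (T2) is at most the labels of all its new children. So (T2) is preserved. Since $r$ inherits the key of $g$, the trie or dummy above it stays valid, which gives (T3).

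**Cost.** Step 1 does not decrease the depth of $r$, and each hop decreases it by one. This is part 1 of the lemma.

Each call or hop uses $O(1)$ operations on sets of children. A dummy is discarded only by a hop, and at any time there are no more dummies than added ports. So the number of dummies ever created is at most the number of hops and calls. This is part 3.

For part 2, let $\Phi=\sum\log_2\omega(h)$, summed over all unselected ports except the one that is currently climbing. Dummies do not contribute. Initially $\Phi=0$, and always $\Phi\ge0$. Only Select changes $\Phi$. Indeed, a new port has weight $1$, and the other actions on a root path leave $D(h)$ unchanged for every unselected port $h$.

Consider an access, in the notation of Section 4.3. Let $s_t$ be the number of ports behind $r_t$, and let $s_{d+1}\le n(n+1)$ be the total number of ports. Then $\omega(r_t)\ge s_t$, and all weights at $v_t$ are at most $s_{t+1}$. When Select$(r_t)$ starts, $r_t$ leaves the sum and the old $q_{v_t}$ enters it. This raises $\Phi$ by at most $\log_2(s_{t+1}/s_t)$.

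A hop changes only the term of $g$, if $g$ is a port. Its weight falls to at most $\omega(g)-\omega(r_t)$, so $\Phi$ does not rise. There are two cases.

- If $\omega(r_t)\le\frac23\omega(g)$, the weight of $r_t$ grows by a factor of at least $3/2$. This happens at most $\log_{3/2}(s_{t+1}/s_t)$ times.
- Otherwise $g$ is not a dummy. Its weight drops by a factor of at least $3$, so $\Phi$ falls by more than $1$.

Thus the number of hops in Select$(r_t)$, plus the change in $\Phi$, is $O(\log(s_{t+1}/s_t))$. Summed over $t$, this telescopes to $O(\log n)$ per access. ∎

Sliding arcs, with a logarithmic potential and the threshold $2/3$, is also the basis of the anti-monopoly trees of Ding, Gu and Sun [DGS25]. Our hops maintain the heap order as well, which is what allows Uncover to split a class with a single shift.

## 6 Approximate counting

We use the packed floating-point counters of Thorup [Tho00].

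**Lemma 12.** *After $O(n)$ initialization time, each vector operation takes $O(\log\log n)$ time. Each count stored at the root of a virtual tree of height at most $H$ lies between $3/4$ of its true value and its true value. With $M$ ports, the whole structure occupies $O(M+n\log\log n)$ words.*

*Proof.* After each addition, round every count down to its $\beta$ leading bits. This loses at most a fraction $2^{1-\beta}$. A summary is recomputed from the ones below it whenever its subtree changes shape, and tags only copy counts within one summary. So at height at most $H$, a count results from at most $\Delta=O(H\log\log n)$ nested additions. With $\beta=\lceil\log_2\Delta\rceil+3$, the total loss is at most a fraction $\Delta\,2^{1-\beta}\le1/4$. The bits that record marks are exact.

Counts are at most $2n$, so a mantissa and an exponent take $O(\log\log n)$ bits together. We pack the counts of a vector into an array of $O(\log\log n)$ chunks of at most $\frac13\log_2 n$ bits each. Adding two chunks, and filling a range of a chunk with a given count, take one lookup in tables built in $O(n)$ time. Ranges are copied or cleared with masks. The mark bits of a vector fit in $O(1)$ words.

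There are $O(M)$ stored nodes, each using $O(1)$ words apart from its arrays. Vertices and glued ports get their own arrays. So does every node of a port tree or trie that has two children whose subtrees, within that port tree, contain glued ports. There are fewer such branching nodes than glued ports, so this makes $O(n)$ arrays in total.

At any other node, the counts are all zero or are a truncation $X|_\lambda$ of an array $X$ belonging to a descendant in the same port tree. Such a node stores only $\lambda$ and a pointer to $X$. The pointer is refreshed whenever $X$ changes, because all summaries above $X$ are then recomputed. Initially all counts are zero, and no array needs to be allocated. ∎

This completes the proof of Lemma 3, and with Lemma 2 that of Theorem 1.
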